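\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\St{\mathcal{S}}
\def\Cone{\mathcal{C}}
\def\En{\mathcal{E}}
\def\l{\lambda}
\def\k{\kappa}
\def\s{\sigma}
\def\La{\Lambda}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Global action-angle variables for the Toda lattice\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the actions of the periodic Toda lattice, the rotations of its angles and its frequencies can be controlled uniformly in the period at any energy per particle, and that they extend to all stationary states of finite energy of the infinite lattice. The actions determine the density of states through a H\"older estimate with an absolute constant and an optimal exponent.
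\end{abstract}

\section{Introduction}

In Flaschka's variables $x=(b_n,a_n)_{n\in\Z}\in X:=(\R\times\R_{>0})^\Z$ the Toda lattice is the system
\begin{equation}\label{toda}
\dot b_n=a_n^2-a_{n-1}^2,\qquad \dot a_n=\tfrac12a_n(b_{n+1}-b_n).
\end{equation}
On $N$-periodic sequences it is generated by $H=\sum_{n=1}^N(\frac12b_n^2+a_n^2)$ and the bracket $\{b_n,a_n\}=-\{b_{n+1},a_n\}=a_n/2$. Translations of $b$ and dilations of $(b,a)$ relate all symplectic leaves to each other, so we work on the leaf
\[
\M_N:=\Big\{x\ \text{of period }N:\ \textstyle\sum_{n=1}^Nb_n=0,\ \prod_{n=1}^Na_n=1\Big\}.
\]
For each fixed $N$, Henrici and Kappeler \cite{hk1,hk2} constructed global action-angle variables $(I_n,\theta_n)_{1\le n\le N-1}$ and the corresponding Birkhoff coordinates. Their theorem gives no uniformity in $N$. We ask what remains of it when $N\to\infty$ and $H/N$ is merely bounded.

The phase space for this limit is the following. A \emph{state} is a random element $x$ of $X$ whose law is shift invariant and satisfies
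\[
e:=\E\big(\tfrac12b_0^2+a_0^2\big)<\infty,\qquad \E\, b_0=0,\qquad \E\log a_0\ge0 .
\]
Let $\St$ be the class of all states and $\St_E$ the subclass where $e\le E$. We write $x_k\to x$ if the energies are bounded and $x_k$ converges to $x$ in probability, in the product topology. By Skorokhod's theorem, any weakly convergent sequence of laws in $\St_E$ can be realized in this way. A point of $\M_N$, shifted by a uniformly distributed amount, is a state with $e=H/N$, and $\St$ is the closure of these periodic states (Lemma \ref{dense}). After normalization, $\St$ contains the thermal states and all bounded quasi-periodic ones. No ergodicity is assumed. For a jointly stationary pair we put
\[
\dist(x,\tilde x):=\E\min\big(1,\,|b_0-\tilde b_0|+|\log a_0-\log\tilde a_0|\big).
\]

Let $L$ be the Jacobi operator $(Ly)_n=a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}$ on $\ell^2(\Z)$. Let $\nu$ be its density of states, $\int f\,d\nu=\E f(L)_{00}$, and let $\La:(0,1)\to\R$ be the quantile function of $\nu$. The \emph{action function} of a state is
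\begin{equation}\label{Jdef}
J(\k):=\frac1\pi\int_0^1\Phi\big(\La(\k)-\La(\s)\big)\,d\s,\qquad \Phi(s):=s\log|s|-s .
\end{equation}
The role of the positive orthant of actions is played by the convex cone
\[
\Cone:=\Big\{J\in L^1(0,1)\ \text{nondecreasing}:\ \int_0^1J=0,\ \int_0^1\frac{J^2}{\log^2(2+|J|)}<\infty\Big\}.
\]
Throughout, $\|\cdot\|_p$ is the norm of $L^p(0,1)$, and $C_E$ denotes constants depending only on an upper bound $E$ for the energies. Our main result reads as follows.

\begin{theorem}\label{main}
The actions, the rotations of the angles and the frequencies of the periodic Toda lattices extend continuously to $\St$, in the following sense.
\begin{itemize}
\item[(i)] On $\M_N$ one has $dJ=\frac1N\sum_{n=1}^{N-1}I_n\,\delta_{n/N}$. The map $x\mapsto J$ is continuous from $\St$ to $L^1(0,1)$, and its range is $\Cone$. Two states have the same action function if and only if they have the same density of states.
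\item[(ii)] For each state $x$ and each $\phi\in H^1_0(0,1)$ there is a state $\Theta^\phi x$, which is a measurable shift-equivariant function of $x$ and has the same action function, such that:
\begin{itemize}
\item[(a)] On $\M_N$, $\Theta^\phi$ is the time-one map of the Hamiltonian $\sum_n\phi(n/N)I_n$. Thus it turns $\theta_n$ through the angle $\phi(n/N)$.
\item[(b)] $\Theta^\phi\Theta^\chi x=\Theta^{\phi+\chi}x$ and $\dist(\Theta^\phi x,\Theta^\chi x)\le C_E\|\phi'-\chi'\|_2^{1/2}$. If $x_k\to x$ and $\phi_k\to\phi$ in $H^1_0$, then $\Theta^{\phi_k}x_k\to\Theta^\phi x$.
\item[(c)] For Lipschitz $\phi$, $t\mapsto\Theta^{t\phi}x$ is the Hamiltonian flow of $\int\phi\,dJ$, in the sense of Proposition \ref{moment}.
\item[(d)] If $\phi$ takes values in $2\pi\Z$ on the support of $dJ$, then $\Theta^\phi x=x$.
\end{itemize}
\item[(iii)] There is a function $\omega\in H^1_0(0,1)$, depending only on $J$, such that the Toda flow is $t\mapsto\Theta^{t\omega}x$. It satisfies $\|\omega'\|_2\le\pi\sqrt{2e}$, and on $\M_N$ one has $\omega(n/N)=\partial H/\partial I_n$. If $x_k\to x$, then $\omega_k\to\omega$ uniformly on $[0,1]$.
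\end{itemize}
\end{theorem}

In (iii) the Toda flow of a state is the limit of the flows of its periodic approximations; it solves (\ref{toda}). The last assertion of (i) has a quantitative form in which neither the period nor the energy appears.

\begin{theorem}\label{mono}
For any two states,
\begin{equation}\label{monoineq}
\int_0^1(J-\tilde J)(\La-\tilde\La)\,d\k\ \ge\ \frac1{4\pi^2}\int_0^1|\La-\tilde\La|^2\arsinh\frac{|\La-\tilde\La|}{16}\,d\k ,
\end{equation}
where the left side may be $+\infty$. Consequently the Wasserstein distance $D=\|\La-\tilde\La\|_2$ between $\nu$ and $\tilde\nu$ satisfies
\begin{equation}\label{holder}
D\,\arsinh(D/16)\le4\pi^2\,\|J-\tilde J\|_2 .
\end{equation}
\end{theorem}

For finite lattices this yields uniform versions of the results of \cite{hk1}. On $\M_N$ write $\|x-\tilde x\|^2:=\frac1N\sum_{n=1}^N(|b_n-\tilde b_n|^2+2|a_n-\tilde a_n|^2)$.

\begin{cor}\label{finite}
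Let $x,\tilde x\in\M_N$ satisfy $H\le EN$. Then $\|J-\tilde J\|_1\le C_E\|x-\tilde x\|$. Moreover, given $E$, $\phi\in H^1_0$ and $\varepsilon>0$, there is $\delta>0$, independent of $N$, such that $\dist(x,\tilde x)<\delta$ implies
\[
\dist(\Theta^\phi x,\Theta^\phi\tilde x)<\varepsilon\quad\text{and}\quad
\max_n\Big|\frac{\partial H}{\partial I_n}(x)-\frac{\partial H}{\partial I_n}(\tilde x)\Big|<\varepsilon .
\]
\end{cor}

For infinite period we describe the angles through their rotations. We do not construct individual angle functions, and we do not claim that $\Theta$ is transitive on the level sets of $J$. Some change of formulation is unavoidable, because by part (ii) of the next statement the Birkhoff maps themselves are not equicontinuous in the energy norm. Note that the equilibrium has $H/N=1$.

\begin{prop}\label{sharp}
(i) There are pairs of periodic states of bounded energy with $\|J-\tilde J\|_2\to0$ and $D\ge c\|J-\tilde J\|_2^{1/2}>0$. Thus the H\"older exponent $\frac12$ in (\ref{holder}) is optimal.

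(ii) For every $E>1$ there are $c>0$ and, for all large even $N$, points $x,\tilde x\in\M_N$ with $H\le EN$, $\|x-\tilde x\|=O(N^{-1/2})$ and $|I_{N/2}(x)-I_{N/2}(\tilde x)|\ge cN$.
\end{prop}

\emph{Related work:} We use \cite{hk1,hk2} as input for each fixed $N$. The closest results that are uniform in $N$ concern data which approach the equilibrium as $N\to\infty$. Bambusi, Kappeler and Paul \cite{bkp} found the asymptotics of the actions and frequencies for smooth data of amplitude $N^{-2}$. Bambusi and Maspero \cite{bm} proved that the Birkhoff map is uniformly analytic on small balls of radius proportional to $N^{-2}$, and that this scale is optimal. In both cases $H/N-1=O(N^{-4})$, whereas here $H/N$ is of any fixed size.

Formula (\ref{Jdef}) is a classical form of Sutherland's asymptotic Bethe equations \cite{su}. For finite $N$ it is the Euler--Lagrange equation of a variational problem of Nekrasov and Okounkov \cite{no}, whose convexity underlies our identity (\ref{ident}). Hur and Remling \cite{hr} parametrized compactly supported densities of states by slit heights rather than by actions. The factorization in section \ref{flows} goes back to Symes \cite{sy} and Deift, Li and Tomei \cite{dlt}. Flows generated by analytic functions of $L$ were constructed in \cite{or}, and for unbounded and ergodic data in \cite{kxz}; we need merely integrable functions. Equation (\ref{collision}) for $\omega'$ is the collision rate equation of generalized hydrodynamics \cite{sp}. See \cite{ag,an} for its role in the dynamics of random data, and \cite{ggkl} for large deviations of the periodic spectrum.

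\emph{Outline of the paper:} Section \ref{prelim} collects facts on states and their spectra. In section \ref{actions} we study $J$ and prove Theorem \ref{mono}. Section \ref{flows} constructs isospectral flows for integrable functions of $L$. In section \ref{gradients} we identify the flows of the actions among them, and in section \ref{angles} we prove their periodicity. Section \ref{freq} treats the frequencies and completes the proofs of Theorem \ref{main} and Corollary \ref{finite}. Proposition \ref{sharp} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

\emph{Periodic lattices:} Let $x$ have period $N$, discriminant $\Delta$, and $\alpha:=(\prod_{n=1}^Na_n)^{1/N}$. We recall some Floquet theory \cite{te}. The spectrum of $L$ consists of $N$ bands, each of $\nu$-measure $1/N$. For $\frac{n-1}N<\k<\frac nN$, the number $\La(\k)$ is the $n$-th eigenvalue of a Hermitian $N\times N$ Floquet matrix, and it is simple. The Floquet parameter is an affine function of $\k$ which runs through $(0,\pi)$ and does not depend on $x$. The Hoffman--Wielandt inequality, averaged over this parameter, gives
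\begin{equation}\label{hw}
\|\La-\tilde\La\|_2\le\|x-\tilde x\| .
\end{equation}
By the Thouless formula, $\int\log|z-\l|\,d\nu(\l)-\log\alpha$ is nonnegative on $\mathbb C$. It vanishes on the bands and equals $\frac1N\arcosh|\Delta/2|$ in the gaps.

From \cite{hk1,hk2} we use the following. The actions
\begin{equation}\label{In}
I_n=\frac1\pi\int_{n\text{-th gap}}\arcosh|\Delta(\l)/2|\,d\l\qquad(1\le n\le N-1)
\end{equation}
are real analytic on the space of all $N$-periodic sequences. Their flows generate an analytic Poisson action of $(\R/2\pi\Z)^{N-1}$ which preserves $\Delta$. There are global Birkhoff coordinates on $\M_N\cong\R^{2N-2}$, with origin at the equilibrium, in which this is the standard action. In particular $(I_n)$ maps $\M_N$ onto $[0,\infty)^{N-1}$.

\begin{lemma}\label{dense}
The laws of the states in $\St_E$ form a weakly compact set. Every state is a limit of periodic states $x_k\in\M_{N_k}$ with $N_k\to\infty$ and $e_k\to e$.
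\end{lemma}

\begin{proof}
In $\St_E$ one has $\E|\log a_0|\le2\E\log^+a_0\le2E$, which gives tightness. The defining conditions pass to limits by Fatou's lemma and the uniform integrability of $b_0$ and $\log^+a_0$.

Given a state, concatenate many independent copies of a long block $(b_n,a_n)_{1\le n\le m}$ and continue periodically. By the law of large numbers one obtains periodic sequences whose laws, and whose averages of $b$, $\log a$ and energy, converge to those of the state. Subtract the average of $b$. If the average of $\log a$ is negative, multiply all $a_n$ by a factor $1+o(1)$. If it is positive, decrease the smallest $a_n$ in each period. This leads into $\M_N$ and changes neither the limit law nor the limit energy.
\end{proof}

\emph{Density of states:} Let $X_0\subset X$ be the set where $\liminf a_n<\infty$ both as $n\to\infty$ and as $n\to-\infty$. Every state lies in $X_0$ almost surely. On $X_0$, Carleman's criterion shows that $L$ is essentially self-adjoint on finitely supported sequences. Hence $x\mapsto g(L)$ is strongly continuous on $X_0$ for each $g\in C_b(\R)$. From $|h(L)_{mn}|\le\frac12(|h|(L)_{mm}+|h|(L)_{nn})$ we get
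\begin{equation}\label{entries}
\E|h(L)_{mn}|^p\le\int|h|^p\,d\nu\qquad(p=1,2).
\end{equation}
Further $\int\La=0$ and $\|\La\|_2^2=2e$. If $x_k\to x$, then $\nu_k\to\nu$ weakly, so $\La_k\to\La$ at all continuity points of $\La$ and in $L^p$ for $p<2$.

\emph{Logarithmic potential:} For a state put
\[
\ell(z):=\int\log|z-\l|\,d\nu(\l),\qquad W(\k,\s):=\log|\La(\k)-\La(\s)| .
\]
Lemma \ref{dense} and the Thouless formula give $\ell\ge0$ off the real axis, and by monotone convergence also on it. Hence $\nu$ has no atoms, $\La$ is strictly increasing, and $K(t):=\nu((-\infty,t])$ satisfies $K\circ\La=\id$. Since $|\log|=2\log^+-\log$ and $\ell\ge0$,
\begin{equation}\label{mbound}
m(\k):=\int_0^1|W(\k,\s)|\,d\s\le2\log\big(1+|\La(\k)|+\|\La\|_1\big).
\end{equation}
In particular $\|m\|_4\le C_E$. Monotonicity of $\La$ gives $|\k-\s|\,W^-(\k,\s)\le m(\k)$, so
\begin{equation}\label{Wbound}
|\k-\s|\,|W(\k,\s)|\le m(\k)+\log\big(1+|\La(\k)|+|\La(\s)|\big).
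\end{equation}
We also need a classical formula for the logarithmic energy. If $\mu$ is a real measure of total mass zero and the double integral converges absolutely, then
\begin{equation}\label{energy}
\En(\mu):=-\iint\log|s-t|\,d\mu(s)\,d\mu(t)=\int_0^\infty|\hat\mu(\xi)|^2\,\frac{d\xi}\xi .
\end{equation}

The next lemma says that $\ell$ and $\nu$ cannot both be small on an interval.

\begin{lemma}\label{harnack}
For every state and every interval $B$ of length $s$,
\[
\int_B\ell+\frac s2\,\nu(B)\ge\frac s\pi\arsinh\frac s8 .
\]
\end{lemma}

\begin{proof}
On the upper half plane, $w(z)=\int\log(z-\l)\,d\nu(\l)$ has real part $\ell\ge0$ and imaginary part in $(0,\pi)$. So $2\cosh w$ is a Herglotz function, and $2\cosh w(iy)/(iy)\to1$ as $y\to\infty$. Hence $\operatorname{Im}2\cosh w\ge\operatorname{Im}z$, which implies $2\sinh\ell(z)\ge|\operatorname{Im}z|$ (cf.\ \cite{ds}). Average $\ell$ over the circle of radius $r=s/4$ about $t\in\R$. By concavity of $\arsinh$,
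\[
\ell(t)+\int\log^+\frac r{|t-\l|}\,d\nu(\l)\ge\frac1\pi\int_0^\pi\arsinh\frac{r\sin\vartheta}2\,d\vartheta\ge\frac2\pi\arsinh\frac r2 .
\]
Now integrate $t$ over the middle half of $B$. Only $\l\in\overline B$ contribute, and $\int_\R\log^+(r/|t|)\,dt=2r$.
\end{proof}

\section{Action variables}\label{actions}

Put $G(t):=\int\Phi(t-\l)\,d\nu(\l)$, so that $\pi J=G\circ\La$. The function $G$ is a primitive of $\ell$. Therefore $J$ is nondecreasing, and $\int J=0$ because $\Phi$ is odd.

\begin{prop}\label{Jbasic}
On $\M_N$, $J$ is a step function with jumps $I_n/N$ at the points $n/N$. On $\St_E$ one has $\|J-\tilde J\|_1\le C_E\|\La-\tilde\La\|_{3/2}$. In particular $J$ is continuous on $\St$.
\end{prop}

\begin{proof}
On $\M_N$, $G$ is constant on each band, and by (\ref{In}) it increases by $\pi I_n/N$ across the $n$-th gap.

For $0<s<\tilde s$, the mean of $\log^-$ over $[s,\tilde s]$ is at most its mean over $[0,\tilde s]$, which is at most $1+\log^-\tilde s$. Hence for $s,\tilde s$ of equal sign
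\begin{equation}\label{Philip}
|\Phi(s)-\Phi(\tilde s)|\le|s-\tilde s|\,\big(1+|\log\max(|s|,|\tilde s|)|\big).
\end{equation}
Apply this to $s=\La(\k)-\La(\s)$ and $\tilde s=\tilde\La(\k)-\tilde\La(\s)$. It gives $\pi\|J-\tilde J\|_1\le2\int|\La-\tilde\La|(1+m+\tilde m)$, and the claim follows from (\ref{mbound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
The function $k:=K-\tilde K$ is bounded, is $O(t^{-2})$, and has integral zero. Integration by parts gives $(G-\tilde G)(t)=\int\log|t-\l|\,k(\l)\,d\l$. For fixed $\k$ write $\l=\La(\k)$ and $\tilde\l=\tilde\La(\k)$. Then
\[
\big(\tilde G(\tilde\l)-G(\l)\big)(\tilde\l-\l)=R(\k)+\int_\l^{\tilde\l}(\tilde G-G)\,dt,
\]
where
\[
R(\k):=\int_\l^{\tilde\l}\big(G(t)-G(\l)\big)\,dt+\int_\l^{\tilde\l}\big(\tilde G(\tilde\l)-\tilde G(t)\big)\,dt .
\]
Both terms of $R$ are nonnegative, whatever the order of $\l$ and $\tilde\l$. By Fubini's theorem the remaining term has the absolutely convergent $\k$-integral $\int k\,(\tilde G-G)\,dt=\En(k\,dt)$. Thus
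\begin{equation}\label{ident}
\pi\int_0^1(J-\tilde J)(\La-\tilde\La)\,d\k=\int_0^1R(\k)\,d\k+\En(k\,dt).
\end{equation}

Let $\bar k(s,t)$ be the mean of $k$ over $[s,t]$. By (\ref{energy}) and Plancherel's theorem, $\En(k\,dt)=\iint_{s<t}\bar k(s,t)^2\,ds\,dt$. Let $B_\k$ be the open interval with endpoints $\La(\k)$ and $\tilde\La(\k)$. If $[s,t]\subset B_\k$ for some $\k$, then $k$ does not change sign on $[s,t]$. The set of all such $\k$ has measure at most $\min_{[s,t]}|k|\le|\bar k(s,t)|$. Therefore
\[
\En(k\,dt)\ge\int_0^1Q(\k)\,d\k,\qquad Q(\k):=\iint_{s<t;\ s,t\in B_\k}|\bar k(s,t)|\,ds\,dt .
\]
Fix $\k$. By symmetry we may assume that $\delta:=\tilde\l-\l>0$. Let $B$ be the left half of $B_\k$. On the right half one has $K\ge\k+\nu(B)$, $\tilde K\le\k$ and $G-G(\l)\ge\int_B\ell$. So by Lemma \ref{harnack},
\[
R(\k)+Q(\k)\ge\frac\delta2\int_B\ell+\frac{\delta^2}8\,\nu(B)\ge\frac{\delta^2}{4\pi}\arsinh\frac\delta{16}.
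\]
This proves (\ref{monoineq}). The function $t\mapsto t\arsinh(\sqrt t/16)$ is convex on $[0,\infty)$, so (\ref{holder}) follows from the inequalities of Jensen and Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{range}
The range of $J$ on $\St$ is $\Cone$.
\end{prop}

\begin{proof}
The function $\rho(s):=s/\log(2+s)$ is increasing and subadditive on $[0,\infty)$. By (\ref{Jdef}), $|J|\le C_E(1+|\La|\log(2+|\La|))$. Hence $\rho(|J|)\le C_E(1+|\La|)$, and $J\in\Cone$.

The integral of $\log|t-\l|$ over any $t$-interval of length $d$ is at least $d(\log(d/2)-1)$. For $\s<\k$ and $d=\La(\k)-\La(\s)$ this gives $\pi(J(\k)-J(\s))\ge d(\log(d/2)-1)$. Thus $d\le C(1+\rho(J(\k)-J(\s)))$ with an absolute constant $C$. Since $\iint d^2\,d\k\,d\s=4e$, we obtain the a priori estimate
\begin{equation}\label{apriori}
e\le C\Big(1+\int_0^1\rho(|J|)^2\Big).
\end{equation}

Now let $J\in\Cone$. On each interval $(\frac{n-1}N,\frac nN)$ replace $J$ by the number of least modulus in the closed convex hull of its values there. This gives nondecreasing step functions which are dominated by $|J|$ and converge to $J$ in $L^1$. After subtraction of their means they are action functions of points of $\M_N$, because the actions fill the orthant. By (\ref{apriori}) the energies of these points are bounded. By Lemma \ref{dense} and Proposition \ref{Jbasic}, a subsequence converges to a state with action function $J$.
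\end{proof}

\section{Isospectral flows}\label{flows}

For a real function $h$ consider the equations
\begin{equation}\label{hflow}
\begin{split}
\dot b_n&=a_nh(L)_{n,n+1}-a_{n-1}h(L)_{n-1,n},\\
(\log a_n)\dot{}&=\tfrac12\big(h(L)_{n+1,n+1}-h(L)_{nn}\big).
\end{split}
\end{equation}
For $h=\id$ they are (\ref{toda}). We first solve them for $h\in C_b(\R)$ and $x\in X_0$. Let $M_n$ be the compression of $e^{h(L)}$ to $\ell^2(\{j\le n\})$, and put
\[
r_n:=(M_n^{-1})_{nn},\qquad s_n:=(M_n^{-1})_{n-1,n}/r_n,
\]
\begin{equation}\label{Tdef}
T_hx:=\big(b_n-a_ns_{n+1}+a_{n-1}s_n,\ a_n\sqrt{r_n/r_{n+1}}\,\big)_{n\in\Z}.
\end{equation}

\begin{lemma}\label{Tbounded}
The map $(h,x)\mapsto T_hx$ is continuous from $C_b(\R)\times X_0$ to $X_0$ and commutes with the shift. One has $T_gT_h=T_{g+h}$, and $t\mapsto T_{th}x$ solves (\ref{hflow}). Each $T_h$ preserves the isospectral sets in $\M_N$, and maps any state to a state with the same $\nu$.
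\end{lemma}

\begin{proof}
We have $e^{-\|h\|_\infty}\le M_n\le e^{\|h\|_\infty}$. So $|\log r_n|\le\|h\|_\infty$, and $T_hx\in X_0$. Also $M_n^{-1}$ inherits strong continuity from $e^{h(L)}$. This proves the first assertion.

Let $x$ be periodic and let $h$ be a polynomial on the spectrum. Then (\ref{hflow}) belongs to the Toda hierarchy, whose flows are complete, isospectral and commuting \cite{te}. Its Lax form is $\dot L=[B,L]$ with $B=\frac12(h(L)_+-h(L)_-)$, where $\pm$ denote the strictly upper and lower triangular parts. Let $\dot U=BU$, $U(0)=1$, and $R:=Ue^{th(L(0))/2}$. Then
\[
R^TR=e^{th(L(0))},\qquad L(t)R=RL(0),\qquad \dot R=\big(B+\tfrac12h(L(t))\big)R .
\]
By the last equation, $R$ and $R^{-1}$ are upper triangular with positive diagonal. By the first, for the function $th$ we have $r_n=R_{nn}^{-2}$ and $s_n=-R_{n-1,n}/R_{n-1,n-1}$. The entries $(n+1,n)$ and $(n,n)$ of the second now show that $x(t)=T_{th}x$.

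The group law and the integrated form of (\ref{hflow}) extend by continuity, first to all $h\in C_b(\R)$ and then from periodic sequences to $X_0$. The invariance of the isospectral sets extends in the same way. The assertion about states follows from Lemma \ref{dense}.
\end{proof}

\begin{prop}\label{TL1}
For every state $x$, the map $h\mapsto T_hx$ extends to $L^1(\nu)$. The extension takes values in the states with the same $\nu$, and satisfies $T_gT_hx=T_{g+h}x$ and
\begin{equation}\label{Tholder}
\dist(T_hx,T_gx)\le C_E\|h-g\|_{L^1(\nu)}^{1/2}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $x_k\to x$ and $h_k\circ\La_k\to h\circ\La$ in $L^1(0,1)$, then $T_{h_k}x_k\to T_hx$.
\item[(ii)] If the convergence in (i) holds in $L^2(0,1)$, then the random variables $h_k(L_k)_{nn}$ and $a_{k,n}h_k(L_k)_{n,n+1}$ converge in mean to $h(L)_{nn}$ and $a_nh(L)_{n,n+1}$.
\item[(iii)] If $h\in L^2(\nu)$, then $t\mapsto T_{th}x$ solves (\ref{hflow}) in integrated form.
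\end{itemize}
\end{prop}

\begin{proof}
We first prove (\ref{Tholder}) for $h,g\in C_b(\R)$. By the group law we may take $g=0$. Along $x(t)=T_{th}x$ put
\[
Z:=\sum_{n=-1}^1\int_0^1|h|(L(t))_{nn}\,dt .
\]
Since $\nu$ is conserved, $\E Z=3\|h\|_{L^1(\nu)}$. By (\ref{hflow}), $|\log a_j(t)-\log a_j|\le Z/2$ for $j=-1,0$ and $0\le t\le1$. Hence $|b_0(1)-b_0|\le(a_0+a_{-1})e^{Z/2}Z/2$. Treating $Z\le1$ and $Z>1$ separately, we get
\[
\dist(T_hx,x)\le\E\min\big(1,(1+a_0+a_{-1})Z\big)\le\big((1+2\sqrt E)\,\E Z\big)^{1/2}.
\]
So $T_hx$ can be defined for $h\in L^1(\nu)$ as a limit in probability, and (\ref{Tholder}) persists. The limit is a state by Lemma \ref{dense}, and it has the same $\nu$.

For (i), choose $g\in C_b(\R)$ with $\|h-g\|_{L^1(\nu)}<\varepsilon$. As $g\circ\La_k\to g\circ\La$ in $L^1$, we have $\|h_k-g\|_{L^1(\nu_k)}<\varepsilon$ for large $k$. Now use (\ref{Tholder}) and $T_gx_k\to T_gx$. The group law follows from (i).

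In the situation of (ii), the same approximation together with (\ref{entries}) shows that $h_k(L_k)_{mn}\to h(L)_{mn}$ in mean square. The $a_{k,n}$ converge in probability and are bounded in mean square. This gives (ii). Finally (iii) follows from (i) and (ii), on approximating $h$ in $L^2(\nu)$ by functions in $C_b(\R)$.
\end{proof}

In particular $T_{t\id}x$ solves (\ref{toda}), and by (i) it is the limit of the Toda flows of any periodic states converging to $x$. This is the Toda flow referred to in Theorem \ref{main}.

\section{Gradients}\label{gradients}

The linearization of (\ref{Jdef}) involves the operator
\begin{equation}\label{Adef}
(A\psi)(\k):=\int_0^1W(\k,\s)\big(\psi(\k)-\psi(\s)\big)\,d\s .
\end{equation}

\begin{lemma}\label{Alemma}
One has $\|A\psi\|_1\le C_E\|\psi\|_2$ and $|A\psi|\le2\|\psi\|_\infty m$. For $\psi\in L^2$ and $\chi\in L^\infty$, $\int\chi A\psi=\int\psi A\chi$. If $x_k\to x$, then $A_k\psi\to A\psi$ in $L^1$ for $\psi\in L^2$, and in $L^2$ for $\psi\in L^\infty$.
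\end{lemma}

\begin{proof}
The bounds and the symmetry follow from (\ref{mbound}) and the symmetry of $W$. Let $\psi$ be Lipschitz. The integrands in (\ref{Adef}) converge almost everywhere on $(0,1)^2$, and by (\ref{Wbound}) they are bounded in $L^2((0,1)^2)$. So $A_k\psi\to A\psi$ in $L^1$. The first bound extends this to $\psi\in L^2$. For bounded $\psi$ the functions $A_k\psi$ are bounded in $L^4$, hence converge in $L^2$.
\end{proof}

\begin{definition}
For $\phi\in H^1_0(0,1)$ define $h_\phi\in L^1(\nu)$ by $h_\phi\circ\La=-\frac1\pi A\phi'$, and put $\Theta^\phi x:=T_{h_\phi}x$.
\end{definition}

If $\phi$ is Lipschitz, then $h_\phi\in L^2(\nu)$ by Lemma \ref{Alemma}.

\begin{prop}\label{torus}
On $\M_N$, $\Theta^\phi$ is the time-one map of $F_\phi:=\sum_n\phi(n/N)I_n$.
\end{prop}

\begin{proof}
For $N$-periodic sequences with arbitrary $\alpha$, define $J$ by subtracting $\frac1\pi\La\log\alpha$ from the right side of (\ref{Jdef}). As in Proposition \ref{Jbasic}, this is a step function with jumps $I_n/N$. Thus $F_\phi=-N\int\phi'J$.

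Consider a smooth curve of $N$-periodic sequences through a point of $\M_N$, and denote its derivative there by a dot. The difference quotients of $\La$ are uniformly bounded, and they converge for $N\k\notin\Z$. By (\ref{Philip}) we may differentiate under the integral sign:
\begin{equation}\label{Jdot}
\pi\dot J=A\dot\La-\dot\alpha\,\La .
\end{equation}
If the curve lies in $\M_N$ and $\phi$ is Lipschitz, the symmetry of $A$ gives
\begin{equation}\label{grad}
\dot F_\phi=N\int_0^1h_\phi(\La)\,\dot\La\,d\k=\sum_{n=1}^N\big(h_\phi(L)_{nn}\,\dot b_n+2h_\phi(L)_{n,n+1}\,\dot a_n\big).
\end{equation}
The second equality is first order perturbation theory for the Floquet eigenvalues. By (\ref{grad}) and the form of the bracket, the Hamiltonian vector field of $F_\phi$ is (\ref{hflow}) with $h=h_\phi$. The function $h_\phi$ is the same at all points of an isospectral set. So $T_{th_\phi}x$ is the trajectory of $F_\phi$, by Proposition \ref{TL1} (iii). General $\phi$ are reached by continuity.
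\end{proof}

The same gradient formula holds for every state. For Lipschitz $\phi\in H^1_0$ let $\mathcal F_\phi:=\int\phi\,dJ=-\int\phi'J$. On $\M_N$ this is $F_\phi/N$.

\begin{prop}\label{moment}
Let $\phi\in H^1_0$ be Lipschitz and let $x$ be a state. Let $(u_n,w_n)_{n\in\Z}$ be bounded, of mean zero and jointly stationary with $x$, and put $x^s:=(b_n+su_n,a_ne^{sw_n})$. Then
\begin{equation}\label{dF}
\frac d{ds}\Big|_{s=0}\mathcal F_\phi(x^s)=\E\big[h_\phi(L)_{00}\,u_0+2a_0h_\phi(L)_{01}\,w_0\big].
\end{equation}
The curve $t\mapsto\Theta^{t\phi}x$ solves Hamilton's equations for this gradient, namely (\ref{hflow}) with $h=h_\phi$.
\end{prop}

\begin{proof}
As in Lemma \ref{dense}, approximate $(x,u,w)$ by periodic triples with $x_k\in\M_{N_k}$ and with $u_k,w_k$ uniformly bounded and of mean zero. Let $\Gamma(s)$ be the right side of (\ref{dF}), evaluated at $x^s$. By (\ref{grad}),
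\[
\mathcal F_\phi(x_k^s)-\mathcal F_\phi(x_k)=\int_0^s\Gamma_k(\tau)\,d\tau .
\]
By (\ref{entries}), Lemma \ref{Alemma} and Proposition \ref{TL1} (ii), the functions $\Gamma_k$ are locally uniformly bounded and converge pointwise to $\Gamma$, and $\Gamma$ is continuous. The left side converges by Proposition \ref{Jbasic}. This proves (\ref{dF}). The last assertion is Proposition \ref{TL1} (iii).
\end{proof}

\section{Angle variables}\label{angles}

We now show that the parameter $\phi$ remains an angle in the limit.

\begin{prop}\label{period}
If $\phi\in H^1_0$ takes values in $2\pi\Z$ on the support of $dJ$, then $\Theta^\phi x=x$ almost surely.
\end{prop}

\begin{proof}
Let $O\subset(0,1)$ be the complement of the support of $dJ$.

\emph{Step 1: $\phi$ vanishes outside $O$.} Let $\chi\ge0$ be Lipschitz with compact support in $O$. The functional $\mathcal F_\chi$ is nonnegative on $\St$, and it vanishes at each state $\Theta^{t\chi}x$. So at these states (\ref{dF}) is zero for all admissible $u,w$. Hence $h_\chi(L)_{00}$ and $a_0h_\chi(L)_{01}$ are almost surely constant. By stationarity the right side of (\ref{hflow}) vanishes, and $\Theta^\chi x=x$. Differences of such $\chi$ are dense among the $\phi\in H^1_0$ that vanish outside $O$. This settles the first case.

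\emph{Step 2: reduction.} In general $\phi'=0$ almost everywhere outside $O$. Across each component $O_j$ of $O$, $\phi$ changes by $2\pi m_j$ with $m_j\in\Z$. Only finitely many $m_j$ are nonzero, and their sum is zero; we keep only these indices. For intervals $B_j$ define $\phi_B\in H^1_0$ by
\[
\phi_B'=2\pi\sum_jm_j\,|B_j|^{-1}1_{B_j}.
\]
If $B_j\subset O_j$, then $\phi-\phi_B$ vanishes outside $O$, so $\Theta^\phi x=\Theta^{\phi_B}x$ by Step 1.

The function $G$ is constant on the interval spanned by $\La(O_j)$, so $\ell=0$ almost everywhere there. By dominated convergence, $\ell(t)$ is the limit of the means of $\ell$ over $[t-r,t+r]$ as $r\to0$. Hence $\ell\circ\La=0$ on all of $O_j$. Choose a continuity point $\k_j\in O_j$ of $\La$, and put
\[
\l_j:=\La(\k_j),\qquad h_*(\l):=2\sum_jm_j\log|\l-\l_j| .
\]

\emph{Step 3: a limit.} Let $x_k\to x$, and let $B_{j,k}$ be intervals shrinking to $\k_j$ on which $\ell_k\circ\La_k=0$. We claim that $\Theta^{\phi_{B_k}}x_k\to T_{h_*}x$. Indeed, by (\ref{Adef}),
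\[
-\frac1\pi A_k\phi_{B_k}'=2\sum_jm_j\,g_{j,k},\qquad g_{j,k}(\k):=\frac1{|B_{j,k}|}\int_{B_{j,k}}W_k(\k,\s)\,d\s .
\]
Since $\La_k\to\l_j$ uniformly on $B_{j,k}$, the functions $g_{j,k}$ converge almost everywhere to $g_j:=\log|\La-\l_j|$. Their positive parts are bounded in $L^2$, hence converge in $L^1$. Also $\int g_{j,k}=0=\ell(\l_j)=\int g_j$. By Scheff\'e's lemma the negative parts converge in $L^1$ as well. Proposition \ref{TL1} (i) now proves the claim.

\emph{Step 4: conclusion.} Take first $x_k=x$. Steps 2 and 3 give $\Theta^\phi x=T_{h_*}x$. Next take $x_k\in\M_{N_k}$ as in Lemma \ref{dense}, and let $B_{j,k}$ be an interval $(\frac{n-1}{N_k},\frac n{N_k})$ with $\k_j$ in its closure. Then $\phi_{B_k}$ takes values in $2\pi\Z$ at all points $n/N_k$. So $\Theta^{\phi_{B_k}}x_k=x_k$ by Proposition \ref{torus}, and Step 3 gives $T_{h_*}x=x$.
\end{proof}

\section{Frequencies}\label{freq}

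\begin{prop}\label{vprop}
For every state there is a unique $v\in L^2(0,1)$ with $\int v=0$ and $Av=\La$, that is,
\begin{equation}\label{collision}
\int_0^1\log|\La(\k)-\La(\s)|\,\big(v(\k)-v(\s)\big)\,d\s=\La(\k).
\end{equation}
It satisfies $\|v\|_2^2\le2e$. If $x_k\to x$, then $v_k\to v$ weakly in $L^2$.
\end{prop}

\begin{proof}
\emph{Existence on $\M_N$.} The vector field $Y=\sum_na_n\partial_{a_n}$ on the space of $N$-periodic sequences preserves the bracket. So does its average $\overline Y$ under the torus action, and $\overline Y$ commutes with the Hamiltonian vector field of $I_n$. Hence the Hamiltonian vector field of $\overline YI_n$ vanishes, and $\overline YI_n$ is constant on $\M_N$. At the equilibrium $I_n$ is minimal, so the constant is zero. In other words, $YI_n$ has mean zero over every torus orbit in $\M_N$.

By (\ref{Jdot}), $\pi\,YJ=A(Y\La)-\La$. Average this over an orbit, on which $A$ and $\La$ are constant. The average of $YJ$ is a step function without jumps and with integral zero, so it vanishes. Thus the average $v$ of $Y\La$ solves $Av=\La$. We have $\int Y\La=0$, since $Y$ does not change $b$. By (\ref{hw}), $\|Y\La\|_2^2\le\frac2N\sum a_n^2\le2e$.

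\emph{Passage to the limit.} Let $x_k\to x$, and suppose that $A_kv_k=\La_k$ and $v_k\to v$ weakly in $L^2$. For bounded $\chi$ we have $\int v_kA_k\chi=\int\La_k\chi$. By Lemma \ref{Alemma} it follows that $Av=\La$. Together with Lemma \ref{dense} this gives existence and the bound for every state. It also reduces the last assertion to uniqueness.

\emph{Uniqueness.} Let $\psi\in L^2$, $\int\psi=0$ and $A\psi=0$. For $R\ge1$ put $\chi_R:=(1-|\La|/R)^+$ and $f_R:=\chi_R\psi-\int\chi_R\psi$, and let
\[
q_R:=\frac12\iint W(\k,\s)\big(f_R(\k)-f_R(\s)\big)^2\,d\k\,d\s .
\]
By (\ref{mbound}), $m$ is bounded on every set where $\La$ is bounded, and all integrals below converge absolutely. Expanding the square gives
\[
q_R=\int\chi_R^2\,\psi\,A\psi+\frac12\iint W(\k,\s)\big(\chi_R(\k)-\chi_R(\s)\big)^2\psi(\k)\psi(\s)\,d\k\,d\s .
\]
The first term is zero. In the second, the factor in front of $\psi(\k)\psi(\s)$ tends to zero as $R\to\infty$, and its modulus is at most $1+\log(1+|\La(\k)|+|\La(\s)|)$. So $q_R\to0$.

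On the other hand, let $\mu_R$ be the image of $f_R\,d\k$ under $\La$. Then
\[
q_R=\int(\ell\circ\La)\,f_R^2+\En(\mu_R)\ge\En(\mu_R).
\]
Since $f_R\to\psi$ in $L^1$, formula (\ref{energy}) and Fatou's lemma show that the image of $\psi\,d\k$ under $\La$ has Fourier transform zero. As $\La$ is injective, $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{Jbasic} and \ref{range} and Theorem \ref{mono}.

In (ii), $\Theta^\phi$ preserves $\nu$, and hence $J$ and $A$. So (b) follows from Proposition \ref{TL1} and Lemma \ref{Alemma}. Parts (a), (c) and (d) are Propositions \ref{torus}, \ref{moment} and \ref{period}.

For (iii) put $\omega(\k):=-\pi\int_0^\k v$. Then $\omega\in H^1_0$ and $\|\omega'\|_2\le\pi\sqrt{2e}$. The function $\omega$ depends only on $\La$, hence by (i) only on $J$. Since $h_\omega\circ\La=Av=\La$, we have $\Theta^{t\omega}=T_{t\id}$, which is the Toda flow. Weak convergence of $v_k$ implies uniform convergence of $\omega_k$. On $\M_N$, comparison with (a) in Birkhoff coordinates gives $\omega(n/N)=\partial H/\partial I_n$ where $I_n>0$, and by continuity everywhere.
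\end{proof}

At the equilibrium $\La=-2\cos\pi\k$, $v=\La$ and $\omega=2\sin\pi\k$, so the bound on $\omega'$ is attained.

\begin{proof}[Proof of Corollary \ref{finite}]
The first estimate follows from Proposition \ref{Jbasic} and (\ref{hw}). Suppose that the second assertion fails along pairs $x_k,\tilde x_k\in\M_{N_k}$ with $\dist(x_k,\tilde x_k)\to0$. Apply a common random shift to each pair. By Lemma \ref{dense} and Skorokhod's theorem we may assume that $x_k$ and $\tilde x_k$ converge to the same state $x$. Then $\Theta^\phi x_k$ and $\Theta^\phi\tilde x_k$ both converge to $\Theta^\phi x$, and $\omega_k$ and $\tilde\omega_k$ both converge uniformly to $\omega$. This is a contradiction.
\end{proof}

\appendix

\section{Proof of Proposition \ref{sharp}}\label{app}

(i) Let $N\ge3$ and $q:=2^{1/N}$. Define $x\in\M_N$ by $b=0$, by $a_n=q$ for $2\le n\le N-1$, and by
\[
a_N^2+a_1^2=2q^2,\qquad a_Na_1=q^2/2 .
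\]
Expanding the Floquet determinant along its first row gives $\Delta(2q\cos\vartheta)=4\cos N\vartheta$. Let $\tilde x$ be the constant state $b=0$, $a=q$, for which $\tilde\La=-2q\cos\pi\k$. At the point $-2q\cos\vartheta$ we have
\[
\tilde\ell=\frac{\log2}N,\qquad \ell=\frac{f(N\vartheta)}N,\qquad f(\tau):=\arcosh\max(1,2|\cos\tau|).
\]
The mean of $f$ is the integral of the Green function of $[-2,2]$ against the equilibrium measure of $[-4,4]$, which is $\log2$. Since $G(0)=\tilde G(0)=0$, integration by parts gives $G-\tilde G=O(N^{-2})$ on $[-2q,2q]$.

The $n$-th band of $x$ is the set where $n-\frac23\le N\vartheta/\pi\le n-\frac13$. Hence $|\La-\tilde\La|=O(N^{-1})$, and
\[
\pi(J-\tilde J)=(G-\tilde G)\circ\La+\tilde G\circ\La-\tilde G\circ\tilde\La=O(N^{-2})
\]
uniformly. On the other hand, if $\k\in[\frac14,\frac34]$ and $N\k$ is within $\frac16$ of an integer, then $\tilde\La(\k)$ has distance at least $c/N$ from the bands. So $D\ge c'/N$.

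Finally, replace $\tilde x$ by a periodic state whose action function is uniformly within $N^{-3}$ of $\tilde J$. By (\ref{holder}) this changes $\tilde\La$ by $O(N^{-3/2})$ in $L^2$, and both estimates persist.

(ii) Let $x$ be given by $a_n=1$ and $b_n=\varepsilon(-1)^n$, where $\varepsilon>0$ and $1+\varepsilon^2/2<E$. Its only open gap is $(-\varepsilon,\varepsilon)$. The function $G$ is odd, so $I_{N/2}(x)/N=2G(\varepsilon)/\pi>0$.

If $L_0$ is the free Jacobi operator, then $L^2=\varepsilon^2+L_0^2$. Hence
\[
g:=(L^{-1})_{00}=\varepsilon\,\big((\varepsilon^2+L_0^2)^{-1}\big)_{00}>0 .
\]
Adding $-1/g$ to $b_0$ therefore creates the eigenvalue $0$, with the exponentially decaying eigenvector $L^{-1}\delta_0$. Let $\tilde x\in\M_N$ be obtained by making this change once in each period and subtracting the average of $b$. Then $\|x-\tilde x\|=O(N^{-1/2})$, and the spectrum of $\tilde x$ contains a point $\l_N\to0$.

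As $N\to\infty$ we have $\tilde x\to x$, so $\tilde G\to G$ locally uniformly. The gap of $\tilde x$ with index $N/2$ lies in $[-\varepsilon-o(1),\varepsilon+o(1)]$, and on one side of $\l_N$. Hence $\limsup I_{N/2}(\tilde x)/N\le G(\varepsilon)/\pi$, which is half of $I_{N/2}(x)/N$. \qed

\end{document}
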